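\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathrsfs}
\usepackage{microtype}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\DeclareMathOperator\pic{Pic}
\DeclareMathOperator\codim{codim}
\DeclareMathOperator\lie{Lie}
\DeclareMathOperator\re{Re}
\newcommand\sh\mathscr
\newcommand{\proofstep}[2]{\par\medskip\noindent\emph{Step #1: #2}\par\nobreak\smallskip}

\title{Kodaira dimension and zeros of closed one-forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove Koll\'ar's conjecture that \(\chi(X,\omega_X)>0\) for a variety \(X\) of general type and maximal Albanese dimension, provided the Stein factorization of the Albanese map has Cartier canonical divisor. We also prove Kotschick's conjecture, and a version of the Popa-Schnell theorem for real closed one-forms, for varieties whose canonical bundle is globally generated relative to the Albanese map. Both results hold in every dimension, and both conjectures are false without a hypothesis of this kind.
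\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Popa and Schnell \cite{PS14}, reproved by Villadsen \cite{Vil21} with the Hodge theory of rank one local systems, a smooth projective variety of general type has no holomorphic one-form without zeros. Two conjectures would explain this topologically. Koll\'ar \cite[18.12.1]{Kol95} conjectured that \(\chi(X,\omega_X)>0\) if \(X\) is of general type and maximal Albanese dimension, which would rule out even real closed one-forms without zeros. Kotschick \cite{Kot22} asked whether the existence of a real closed one-form without zeros always implies that of a holomorphic one; this holds in dimension at most three \cite{Kot22,Sch21,HS21}.

Both conjectures fail in general. Ein and Lazarsfeld \cite[Example 1.13]{EL97} found a threefold violating the first, and Chen, Debarre and Jiang \cite{CDJ14} classified all such threefolds. Corr\^ea, Koll\'ar, Schreieder and Wang \cite{CKSW26a} recently found a fivefold violating the second. We show that the two failures have a common cause: there are points at which canonical forms do not generate a canonical line bundle.

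For a morphism \(h\colon X\to A\) from a smooth complex projective variety to an abelian variety, put
\[
\Sigma=\{\alpha\in\pic^0(A)\mid H^0(X,\omega_X\otimes h^{\ast}\alpha)\ne 0\}.
\]
This is a finite union of translates of abelian subvarieties, and it is a birational invariant of \(X\) over \(A\). The conjugate \(\bar\omega\in H^1(A,\mathcal{O}_A)\) of a holomorphic one-form \(\omega\) on \(A\) is a constant vector field on \(\pic^0(A)\). Here is the main result.

\begin{theorem}\label{thm:main}
Let \(Y\) be a normal complex projective variety with \(K_Y\) Cartier, and let \(f\colon Y\to A\) be a morphism to an abelian variety. Assume that either
\begin{enumerate}
\item[(a)] \(f\) is finite, or
\item[(b)] \(Y\) has canonical singularities and \(f^{\ast}f_{\ast}\omega_Y\to\omega_Y\) is surjective.
\end{enumerate}
Let \(\pi\colon X\to Y\) be the functorial resolution, and let \(h=f\circ\pi\). Then the following are equivalent for \(\omega\in H^0(A,\Omega_A^1)\).
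\begin{enumerate}
\item[(1)] The form \(h^{\ast}\omega\) has no zeros.
\item[(2)] The class \([\re h^{\ast}\omega]\in H^1(X,\mathbb{R})\) contains a closed form without zeros.
\item[(3)] The vector \(\bar\omega\) is not tangent to any irreducible component of \(\Sigma\).
\end{enumerate}
Moreover, \(\codim\Sigma\le\dim X-\kappa(X)\).
\end{theorem}

In case (a) there is no further condition on the singularities of \(Y\). Hypothesis (b) holds for instance if \(Y\) is smooth and \(|K_Y|\) is base point free. The first consequence concerns Koll\'ar's conjecture.

\begin{corollary}\label{cor:kollar}
Let \(X\) be a smooth complex projective variety of general type, and let \(X\to\overline{X}\to A\) be the Stein factorization of a morphism to an abelian variety that is generically finite onto its image. Then \(\chi(X,\omega_X)>0\) in each of the following cases.
\begin{enumerate}
\item[(i)] The divisor \(K_{\overline{X}}\) is Cartier.
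\item[(ii)] The canonical model of \(X\) is Gorenstein, and \(\overline{X}\) is locally analytically isomorphic to a toric variety.
\end{enumerate}
\end{corollary}

The condition on \(\overline{X}\) in (ii) holds whenever the image of \(X\) is smooth and the branch divisor has normal crossings. The second consequence concerns Kotschick's conjecture, which we obtain one cohomology class at a time.

\begin{corollary}\label{cor:kotschick}
Let \(X\) be a smooth complex projective variety. Suppose that some finite \'etale cover of \(X\) has canonical bundle globally generated relative to its Albanese map. If a class in \(H^1(X,\mathbb{R})\) contains a closed form without zeros, then its harmonic representative has no zeros. In particular, \(X\) fibres smoothly over the circle if and only if it carries a holomorphic one-form without zeros.
\end{corollary}

The third extends the Popa-Schnell inequality to real closed forms, on every smooth birational model.

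\begin{corollary}\label{cor:real}
In Theorem \ref{thm:main}, suppose that \(h\) is the Albanese map. Let \(X'\) be a smooth projective variety birational to \(Y\), and let \(W\subseteq H^1(X',\mathbb{R})\) be a subspace in which every nonzero class contains a closed form without zeros. Then
\[
\dim_{\mathbb{R}}W\le 2\bigl(\dim X'-\kappa(X')\bigr).
\]
In particular, if \(X'\) is of general type, then it does not fibre smoothly over the circle.
\end{corollary}

The hypothesis that \(K_Y\) be Cartier cannot be weakened to \(2K_Y\) being Cartier. Indeed, the Ein-Lazarsfeld threefold is terminal of index two, finite over an abelian variety and of general type, yet has \(\codim\Sigma=1\). The example in \cite{CKSW26a} shows that the surjectivity in (b) cannot be dropped. We do fall short of treating all minimal models of general type. We do not know whether Corollary \ref{cor:kollar}(ii) holds with no condition on \(\overline{X}\), or whether a smooth variety with ample canonical bundle can fibre over the circle.

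The substance of Theorem \ref{thm:main} is that (3) implies (1). We start from an idea of Green-Lazarsfeld \cite{GL87} and Ein-Lazarsfeld \cite{EL97}: Hodge theory turns the obstruction to deforming a section in the direction \(\bar\omega\) into a statement about wedge product with \(\omega\). We combine it with the Chen-Jiang decomposition \cite{CJ18,PPS17,Vil20} to show that, under (3), the sheaf \(h_{\ast}\omega_X\) is generated by forms divisible by \(h^{\ast}\omega\).

The new step is to apply this divisibility to a local generator \(\sigma\) of \(\omega_Y\) on the singular model. An equation \(\sigma=f^{\ast}\omega\wedge\eta\) amounts to a vector field on which \(f^{\ast}\omega\) takes the value \(1\). Unlike the generator, this vector field survives on the functorial resolution, so \(h^{\ast}\omega\) has no zeros there. In case (a), the generator need not come from \(h_{\ast}\omega_X\) at all, and we reach it by splitting it into pieces on a Galois closure of \(f\).

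\section{The proof}

We work over \(\mathbb{C}\). To begin with, let \(h\colon X\to A\) be any morphism from a smooth projective variety of dimension \(n\ge 1\) to an abelian variety. Write \(V=H^0(A,\Omega_A^1)\), the dual of \(\lie A\). Each \(\alpha\in\pic^0(A)\) is given its unitary flat structure.

The Chen-Jiang decomposition (\cite[Theorem A]{PPS17}, \cite[Theorem A]{Vil20}) is an isomorphism
\[
h_{\ast}\omega_X\cong\bigoplus_{i=1}^r\sh G_i,\qquad \sh G_i=\alpha_i\otimes p_i^{\ast}\sh F_i.
\]
Here \(p_i\colon A\to A_i\) is the quotient by an abelian subvariety \(B_i\), the line bundle \(\alpha_i\in\pic^0(A)\) is torsion, and \(\sh F_i\) is a nonzero M-regular coherent sheaf on \(A_i\). The only property of M-regular sheaves that we need is \cite[Proposition 2.13]{PP03}: for every nonempty Zariski open \(U\subseteq\pic^0(A_i)\), the evaluation map
\[
\bigoplus_{\gamma\in U}H^0(A_i,\sh F_i\otimes\gamma)\otimes\gamma^{-1}\to\sh F_i
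\]
is surjective. By semicontinuity, \(H^0(A_i,\sh F_i\otimes\gamma)\) is then nonzero for all \(\gamma\in\pic^0(A_i)\). Pulling back to \(A\), we also get a surjection
\begin{equation}\label{eq:generation}
\bigoplus_{\alpha\in\pic^0(A)}H^0(X,\omega_X\otimes h^{\ast}\alpha)\otimes\alpha^{-1}\to h_{\ast}\omega_X.
\end{equation}

If \(\alpha\otimes\alpha_i\) is nontrivial on \(B_i\), then \(\mathbf{R}p_{i\ast}(\alpha\otimes\alpha_i)=0\), so \(\sh G_i\otimes\alpha\) has no cohomology by the projection formula. Hence
\[
\Sigma=\bigcup_{i=1}^rT_i,\qquad T_i=\alpha_i^{-1}\otimes p_i^{\ast}\pic^0(A_i).
\]
Let \(V_i=p_i^{\ast}H^0(A_i,\Omega_{A_i}^1)\) be the annihilator of \(\lie B_i\) in \(V\). Condition (3) of Theorem \ref{thm:main} says exactly that \(\omega\) lies in none of the \(V_i\).

That (2) implies (3) needs no hypothesis on \(X\). The argument is standard; compare \cite{Tis70} and \cite[Section 2]{CKSW26b}.

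\begin{lemma}\label{lemma:obstruction}
For every \(u\in H^1(A_i,\mathbb{R})\), every closed one-form in the class \(h^{\ast}p_i^{\ast}u\) has a zero.
\end{lemma}
\begin{proof}
The classes \(u\) for which this fails form an open cone, so if there is one, we can take it integral. Integrating a representative without zeros gives a submersion \(\phi\colon X\to S^1\), which is a fibre bundle.

Fix \(\alpha\in T_i\), and let \(\mathcal{L}\) be the unitary local system of \(h^{\ast}\alpha\). For \(|\lambda|=1\), let \(\mathbb{C}_{\lambda}\) be the rank one local system on \(S^1\) with monodromy \(\lambda\). For all but finitely many \(\lambda\), none of the local systems \(R^j\phi_{\ast}\mathcal{L}\otimes\mathbb{C}_{\lambda}\) has \(1\) as an eigenvalue of monodromy. The Leray spectral sequence then gives
\[
H^n(X,\mathcal{L}\otimes\phi^{\ast}\mathbb{C}_{\lambda})=0.
\]
Since \(u\) is a class on \(A_i\), the local system \(\mathcal{L}\otimes\phi^{\ast}\mathbb{C}_{\lambda}\) is the one attached to \(h^{\ast}\alpha'\) for some \(\alpha'\in T_i\). By Hodge theory, the group above contains \(H^0(X,\omega_X\otimes h^{\ast}\alpha')\ne 0\), a contradiction.
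\end{proof}

We turn to the divisibility of canonical forms. Choose a vector \(v_i\in\lie B_i\) for each \(i\). Say that \(s\in H^0(X,\omega_X\otimes h^{\ast}\alpha)\) is of \emph{type \(i\)} if there exists \(\eta\in H^0(X,\Omega_X^{n-1}\otimes h^{\ast}\alpha)\) such that
\begin{equation}\label{eq:type}
h^{\ast}\theta\wedge\eta=\theta(v_i)\,s\qquad\text{for all }\theta\in V.
\end{equation}

\begin{proposition}\label{prop:types}
For every \(\alpha\in\pic^0(A)\), the space \(H^0(X,\omega_X\otimes h^{\ast}\alpha)\) is spanned by sections of types \(1,\ldots,r\). If \(\alpha\in T_i\), it contains a nonzero section of type \(i\).
\end{proposition}
\begin{proof}
Put \(L=h^{\ast}\alpha\) and \(H=H^0(X,\omega_X\otimes L)\). Then \(H=\bigoplus_iH_i\) with \(H_i=H^0(A,\sh G_i\otimes\alpha)\), and we write \(t_i\) for the components of \(t\in H\). Fix \(i\) with \(H_i\ne 0\), that is, with \(\alpha\in T_i\). Then \(\sh G_i\otimes\alpha=p_i^{\ast}\sh F\) for a coherent sheaf \(\sh F\) on \(A_i\).

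We first construct a linear map \(\rho\colon H^1(X,\omega_X\otimes L)\to H_i\) such that
\begin{equation}\label{eq:rho}
\rho(h^{\ast}\bar\theta\cup t)=\overline{\theta(v_i)}\,t_i\qquad\text{for all }\theta\in V,\ t\in H.
\end{equation}
The sheaves \(R^jp_{i\ast}\mathcal{O}_A=H^j(B_i,\mathcal{O}_{B_i})\otimes\mathcal{O}_{A_i}\) are free, so the projection formula gives \(R^jp_{i\ast}p_i^{\ast}\sh F=H^j(B_i,\mathcal{O}_{B_i})\otimes\sh F\). Consider the composition
\[
H^1(A,h_{\ast}\omega_X\otimes\alpha)\to H^1(A,p_i^{\ast}\sh F)\to H^1(B_i,\mathcal{O}_{B_i})\otimes H_i\to H_i.
\]
The first map is the projection to a summand, the second is the edge map for \(p_i\), and the third evaluates constant \((0,1)\)-forms on \(\bar v_i\). By naturality of the edge map, the first two maps send \(\bar\theta\cup t\) to \(\bar\theta|_{B_i}\otimes t_i\). So the composition sends it to \(\overline{\theta(v_i)}\,t_i\). The Leray spectral sequence for \(h\) embeds \(H^1(A,h_{\ast}\omega_X\otimes\alpha)\) in \(H^1(X,\omega_X\otimes L)\), taking \(\bar\theta\cup t\) to \(h^{\ast}\bar\theta\cup t\). Any linear extension \(\rho\) of the composition therefore satisfies \eqref{eq:rho}.

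Next we dualize. Up to a constant factor, \((t,s)\mapsto\int_Xt\wedge\bar s\) is a positive definite Hermitian form on \(H\). Let \(\lambda\) be a linear functional on \(H_i\), and let \(s\in H\) be the unique section with
\[
\lambda(t_i)=\int_Xt\wedge\bar s\qquad\text{for all }t\in H.
\]
As \(i\) and \(\lambda\) vary, these sections span \(H\), and \(s\ne 0\) if \(\lambda\ne 0\). It remains to show that \(s\) is of type \(i\).

The space \(H^1(X,\omega_X\otimes L)\) is Serre dual to \(H^{n-1}(X,L^{-1})\), which by Hodge theory is conjugate to \(H^0(X,\Omega_X^{n-1}\otimes L)\). Thus \(\lambda\circ\rho\) is integration against \(\bar\eta\) for some \(\eta\in H^0(X,\Omega_X^{n-1}\otimes L)\). After changing the sign of \(\eta\) if necessary, \eqref{eq:rho} gives
\[
\int_Xt\wedge\overline{h^{\ast}\theta\wedge\eta}=\overline{\theta(v_i)}\,\lambda(t_i)=\int_Xt\wedge\overline{\theta(v_i)\,s}
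\]
for all \(t\in H\) and \(\theta\in V\). This is \eqref{eq:type}.
\end{proof}

From now on, let \(Y\) be a normal projective variety, \(f\colon Y\to A\) a morphism, \(\pi\colon X\to Y\) the functorial resolution \cite[Theorem 3.36]{Kol07}, and \(h=f\circ\pi\). The morphism \(\pi\) is projective and is an isomorphism over \(Y_{\mathrm{reg}}\). By \cite[Corollary 4.7]{GKK10}, for \(U\subseteq Y\) open, every vector field on \(U_{\mathrm{reg}}\) extends to a vector field on \(\pi^{-1}(U)\). We will repeatedly use the identity
\begin{equation}\label{eq:contraction}
\theta\wedge\iota_{\xi}\sigma=\theta(\xi)\,\sigma
\end{equation}
for a one-form \(\theta\), a vector field \(\xi\) and a form \(\sigma\) of top degree.

\begin{lemma}\label{lemma:field}
Let \(\omega\in V\), and suppose that \(\omega_Y\) is generated on an open set \(U\) by a single section \(\sigma\). If \(\sigma=f^{\ast}\omega\wedge\eta\) for a regular \((n-1)\)-form \(\eta\) on \(U_{\mathrm{reg}}\), then \(h^{\ast}\omega\) has no zeros on \(\pi^{-1}(U)\).
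\end{lemma}
\begin{proof}
As \(\sigma\) has no zeros on \(U_{\mathrm{reg}}\), we can write \(\eta=\iota_{\xi}\sigma\) for a vector field \(\xi\) on \(U_{\mathrm{reg}}\). Then \(f^{\ast}\omega(\xi)=1\) by \eqref{eq:contraction}. The extension of \(\xi\) to \(\pi^{-1}(U)\) satisfies \(h^{\ast}\omega(\xi)=1\) on a dense subset, hence everywhere.
\end{proof}

These two results will suffice in case (b). In case (a), a generator of \(\omega_Y\) may acquire poles on \(X\), and Proposition \ref{prop:types} does not apply to it directly. The next proposition deals with this.

\begin{proposition}\label{prop:finite}
Suppose that \(f\) is finite and that \(\omega\in V\) lies in none of the \(V_i\). Let \(U\subseteq Y\) be the preimage of an open subset of \(A\). Then every regular \(n\)-form on \(U_{\mathrm{reg}}\) equals \(f^{\ast}\omega\wedge\eta\) for some regular \((n-1)\)-form \(\eta\) on \(U_{\mathrm{reg}}\).
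\end{proposition}
\begin{proof}
Choose the vectors \(v_i\in\lie B_i\) so that \(\omega(v_i)=1\). Let \(Z\) be the normalization of \(f(Y)\). Let \(\widehat{Y}\) be the normalization of \(Y\) in a Galois closure of \(\mathbb{C}(Y)/\mathbb{C}(Z)\), with Galois group \(G\). Then \(Z=\widehat{Y}/G\), and \(Y=\widehat{Y}/G'\) for a subgroup \(G'\).

\proofstep{1}{Each \(v_i\) determines a normal subgroup \(N_i\subseteq G\).}
By Proposition \ref{prop:types} there is a nonzero section \(s\) of type \(i\). Write the form \(\eta\) of \eqref{eq:type} as \(\iota_{\xi_i}s\) for a rational vector field \(\xi_i\) on \(X\). By \eqref{eq:type} and \eqref{eq:contraction}, we have \(dh(\xi_i)=v_i\). So the constant vector field \(v_i\) is tangent to \(f(Y)\). Its flow preserves \(f(Y)\) and lifts to the normalization, so \(v_i\) is a regular vector field on \(Z\). The field \(\xi_i\) is its unique rational lift, and in particular does not depend on \(s\). We also write \(\xi_i\) for the lift to \(\widehat{Y}\), which is \(G\)-invariant.

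Let \(N_i\) be the subgroup generated by the inertia groups of the prime divisors \(D\subset\widehat{Y}\) along which \(\xi_i\) has a pole. It is normal, since \(G\) permutes these divisors.

We need the local picture at a general point of such a \(D\). There \(\widehat{Y}\to Z\) has the form \(z_1=x^m\) in analytic coordinates \((x,z_2,\ldots,z_n)\) and \((z_1,\ldots,z_n)\), and the inertia group \(\mu_m\) acts by scaling \(x\). Vector fields tangent to \(\{z_1=0\}\) lift without poles, so \(v_i\) is transverse to this divisor at a general point. Using the flow of \(v_i\), we can therefore choose the coordinates so that
\begin{equation}\label{eq:coordinates}
z_1=x^m\qquad\text{and}\qquad v_i=\partial/\partial z_1.
\end{equation}

\proofstep{2}{If an \(N_i\)-invariant rational \(n\)-form \(\tau\) on \(\widehat{Y}\) has no pole along a prime divisor \(D\), then neither does \(\iota_{\xi_i}\tau\).}
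This is clear unless \(\xi_i\) has a pole along \(D\). In that case write \(\tau=\psi\,dx\wedge dz_2\wedge\cdots\wedge dz_n\) in the coordinates \eqref{eq:coordinates}, with \(\psi\) holomorphic. Invariance under \(\mu_m\) forces \(\psi\) to be \(x^{m-1}\) times a holomorphic function of \(z_1,\ldots,z_n\). Thus \(\tau=\varphi\,dz_1\wedge\cdots\wedge dz_n\) with \(\varphi\) holomorphic, and \(\iota_{\xi_i}\tau=\varphi\,dz_2\wedge\cdots\wedge dz_n\).

\proofstep{3}{The pullback to \(\widehat{Y}\) of a section \(s\) of type \(i\) is \(N_i\)-invariant.}
The statement makes sense because the twist \(\alpha\) is pulled back from \(Z\). Let \(D\) be a pole of \(\xi_i\). In the coordinates \eqref{eq:coordinates} and a flat frame of \(\alpha\), write \(s=\varphi\,dz_1\wedge\cdots\wedge dz_n\) with \(\varphi\) meromorphic. The form \(\eta=\iota_{\xi_i}s\) is a global holomorphic form on \(X\) with unitary flat coefficients, so it is closed. As \(\eta=\varphi\,dz_2\wedge\cdots\wedge dz_n\), this says that \(\varphi\) does not depend on \(x\). So \(s\) is invariant under the inertia group of \(D\) on an open set, hence on all of \(\widehat{Y}\). These groups generate \(N_i\).

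\proofstep{4}{Splitting an arbitrary form.}
Let \(e_i\in\mathbb{C}[G]\) be the average over \(N_i\). These are central idempotents, and they act \(\mathbb{C}(Z)\)-linearly on the rational \(n\)-forms on \(\widehat{Y}\). The rational \(n\)-forms on \(Y\) make up the stalk of \(h_{\ast}\omega_X\) at the generic point of \(f(Y)\). By \eqref{eq:generation} and Proposition \ref{prop:types}, this stalk is spanned over \(\mathbb{C}(Z)\) by sections of types \(1,\ldots,r\), once each twist \(\alpha\) is trivialized at that point. Step 3 now shows that
\begin{equation}\label{eq:idempotents}
(1-e_1)\cdots(1-e_r)\,\sigma=0
\end{equation}
for every rational \(n\)-form \(\sigma\) on \(Y\).

Let \(\sigma\) be regular on \(U_{\mathrm{reg}}\), and let \(\widehat{U}\subseteq\widehat{Y}\) be the preimage of \(U\), which is \(G\)-stable. Put
\[
\sigma_i=e_i(1-e_1)\cdots(1-e_{i-1})\,\sigma.
\]
Then \(\sigma=\sum_i\sigma_i\) by \eqref{eq:idempotents}. Each \(\sigma_i\) is a linear combination of translates of \(\sigma\), so it has no poles along divisors of \(\widehat{U}\). It is \(N_i\)-invariant, and it is \(G'\)-invariant because the \(e_j\) are central. By Step 2, the \(G'\)-invariant form
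\[
\eta=\sum_{i=1}^r\iota_{\xi_i}\sigma_i
\]
has no poles along divisors of \(\widehat{U}\). It descends to a rational form on \(Y\), namely its trace divided by \(|G'|\), and this form is regular on \(U_{\mathrm{reg}}\). Finally, \eqref{eq:contraction} gives \(f^{\ast}\omega\wedge\eta=\sum_i\omega(v_i)\sigma_i=\sigma\).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
A holomorphic one-form has the same zeros as its real part, so (1) implies (2). Lemma \ref{lemma:obstruction} shows that (2) implies (3).

Assume (3), and let \(y\in Y\). By Lemma \ref{lemma:field}, it is enough to find a generator of \(\omega_Y\) near \(y\) that is divisible by \(f^{\ast}\omega\) on the smooth locus.

In case (a), the line bundle \(\omega_Y\) is trivial on the preimage of a neighbourhood of \(f(y)\), because \(f\) is finite. Proposition \ref{prop:finite} applies to any generator there.

In case (b), choose \(v_i\in\lie B_i\) with \(\omega(v_i)=1\). Since \(Y\) has canonical singularities, \(\pi_{\ast}\omega_X=\omega_Y\). By \eqref{eq:generation} and the surjectivity of \(f^{\ast}f_{\ast}\omega_Y\to\omega_Y\), some section \(s\) of some \(\omega_Y\otimes f^{\ast}\alpha\) does not vanish at \(y\). By Proposition \ref{prop:types} we can take \(s\) to be of type \(i\) for some \(i\), so that \(s=h^{\ast}\omega\wedge\eta\) on \(X\). Trivializing \(\alpha\) near \(f(y)\) gives the required generator. This proves (1).

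For the last assertion, note that \(h_{\ast}\omega_X\ne 0\) in both cases, so \(\Sigma\) is nonempty. Let \(k=\codim\Sigma=\min_i\dim B_i\). A general \(k\)-dimensional subspace of \(V\) meets each \(V_i\) only in \(0\). By what we just proved, it pulls back to a \(k\)-dimensional space of holomorphic one-forms on \(X\) whose nonzero members have no zeros. The Popa-Schnell theorem (\cite{PS14}; see also \cite[Corollary 1.2]{Vil21}) bounds the dimension of any such space by \(\dim X-\kappa(X)\).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:kollar}]
By generic vanishing \cite{GL87}, \(\chi(X,\omega_X)\) is the dimension of the space of sections of \(\omega_X\) twisted by a general element of \(\pic^0(A)\). So we must show that \(\Sigma=\pic^0(A)\). In case (i), this follows from Theorem \ref{thm:main}(a) with \(Y=\overline{X}\).

In case (ii), let \(Y\) be the canonical model of \(X\). It has rational singularities, so the map to \(A\) is a morphism on \(Y\), and it factors through a birational morphism \(g\colon Y\to\overline{X}\). To apply Theorem \ref{thm:main}(b), we need to check that \(\omega_Y\) is globally generated relative to \(g\).

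By the relative base point free theorem \cite[Theorem 3.24]{KM98}, \(mK_Y\) is relatively free for all large \(m\). Taking two consecutive values of \(m\), we see that \(K_Y\) is the pullback of a relatively ample Cartier divisor on
\[
Y^c=\operatorname{Proj}_{\overline{X}}\bigoplus_{m\ge 0}g_{\ast}\omega_Y^{\otimes m}.
\]
This divisor is necessarily \(K_{Y^c}\), and it suffices to show that it is relatively free.

The algebra above consists of the pluricanonical forms that extend to a resolution, so it depends only on the local analytic structure of \(\overline{X}\). Identify a germ of \(\overline{X}\) with the germ of an affine toric variety \(T\) at a point \(t\) of its closed orbit. Computing with a toric resolution, we identify \(Y^c\) over this germ with a toric variety \(T^c\) that is projective and birational over \(T\). The locus where \(K_{T^c}\) is not Cartier has closed, torus invariant image in \(T\). This image misses \(t\), so it is empty. Thus \(K_{T^c}\) is an ample Cartier divisor on a toric variety whose fan has convex support. After splitting off a torus factor, \cite[Theorem 6.3.12]{CLS11} shows that it is base point free.
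\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:kotschick}]
The harmonic representative of a real class is the real part of a holomorphic one-form. Pulling back to a finite \'etale cover neither creates nor removes zeros, so we may assume that \(\omega_X\) is itself globally generated relative to the Albanese map. Now apply Theorem \ref{thm:main}(b) with \(Y=X\), for which \(\pi\) is the identity. The last statement follows because a closed manifold fibres smoothly over the circle if and only if it has a closed one-form without zeros \cite{Tis70}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:real}]
The Albanese map \(h'\colon X'\to A\) identifies \(H^1(X',\mathbb{R})\) with \(H^1(A,\mathbb{R})\), and \(h'_{\ast}\omega_{X'}=h_{\ast}\omega_X\). By Lemma \ref{lemma:obstruction} applied to \(X'\), the space \(W\) meets each \(p_i^{\ast}H^1(A_i,\mathbb{R})\) only in \(0\). Therefore
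\[
\dim_{\mathbb{R}}W\le 2\min_i\dim B_i=2\codim\Sigma\le 2\bigl(\dim X'-\kappa(X')\bigr),
\]
where the last inequality is Theorem \ref{thm:main}.
\end{proof}

\end{document}
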